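\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fmb}{\bar{\mathfrak{m}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ups}{\Upsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
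\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Local Invariants of CR Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct all scalar local invariants of transversal CR embeddings between nondegenerate CR manifolds, in every dimension, positive codimension, signature and weight. This solves the problem, posed by Curry and Gover, of extending Fefferman's parabolic invariant theory to submanifolds. The obstruction which limits the ambient metric of a CR manifold turns out to disappear in the presence of a submanifold. We prove that a CR embedding has a normal form, convergent in the real analytic case, on which the parabolic isotropy group acts linearly. Complete contractions of the coefficients of this normal form are therefore invariants in all weights.

We show that these contractions, together with one explicit family of exceptional invariants, span all scalar invariants. Exceptional invariants are needed in every dimension and codimension, but not for submanifolds of spheres or hyperquadrics.
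\end{abstract}

\maketitle

\section{Introduction}

The local equivalence problem for a nondegenerate CR manifold $M^{2n+1}$ was solved by Cartan, Tanaka, and Chern and Moser \cite{CM}. Writing down its local invariants is a different matter, because the structure group is parabolic and classical invariant theory does not apply. Fefferman \cite{F} proposed to build the invariants by contracting curvature tensors of an ambient K\"ahler metric. Bailey, Eastwood and Graham \cite{BEG} proved that this gives all invariants of weight at most $n+1$, and Hirachi \cite{H} extended the range to $n+3$. Beyond this range the contractions depend on an undetermined term in the ambient potential. Hirachi showed that the invariants are exactly the linear combinations which are independent of this term, and left open the problem of selecting them. For related constructions see \cite{G01} in conformal geometry, \cite{Ma} in dimension three, and \cite{CKLTY} for conformal submanifolds.

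CR embeddings arise from proper holomorphic maps and from links of singularities, and their invariants underlie rigidity theorems such as those of \cite{EHZ}. Curry and Gover \cite{CG} developed a tractor calculus which produces many invariants of an embedding. They asked for a construction of all of them \cite[\S7.4]{CG}, and pointed out that this extends Fefferman's problem to a setting with two parabolic subgroups. Here we give such a construction for scalar invariants, with no restriction on the weight. The answer is more complete than the results just described for a single CR manifold, because a submanifold supplies exactly what is needed to fix the ambient potential.

\subsection{CR Embeddings and Their Invariants}
Throughout, $\Si^{2m+1}\subset M^{2n+1}$ is a smooth CR embedding of nondegenerate CR manifolds of hypersurface type, with
\[
m\geq1,\qquad d=n-m\geq1 .
\]
We assume that $\Si$ is transverse to the contact distribution of $M$, which is automatic if $M$ is strictly pseudoconvex. The signatures are arbitrary but fixed, and contact forms are positively oriented. A contact form $\theta$ on $M$ is \emph{admissible} if its Reeb field is tangent to $\Si$.

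We use the notion of invariant in \cite[\S7.3]{CG}. Let $I_\theta$ be a universal linear combination of complete contractions of Tanaka--Webster covariant derivatives of the curvatures and torsions of $M$ and $\Si$ and of the second fundamental form. It is a \emph{scalar invariant of weight $w$} if
\[
I_{e^{\Ups}\theta}=e^{-w\Ups}I_\theta
\]
whenever both contact forms are admissible.

\subsection{Main Results}\label{sec:main}

\subsubsection{A linear normal form}
Let $V=\C^{m+2}$ and $N=\C^d$ carry the Hermitian forms
\[
Q(Z)=2\re(Z^0\bar Z^{m+1})+\sum_{\mu=1}^m\epsilon_\mu|Z^\mu|^2,\qquad q(y)=\sum_{a=1}^d\epsilon'_a|y^a|^2 ,
\]
where the signs are those of the Levi form on $T^{1,0}\Si$ and on its orthogonal complement. We give $W=V\oplus N$ the form $\rho_0=Q+q$, with inner product $\langle\cdot,\cdot\rangle$. Let $e_0=(1,0,\dots,0)$ and
\[
H=\{a\in\U(V)\times\U(N): ae_0\in\C e_0\},\qquad ae_0=\chi(a)e_0 .
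\]
The chart $Z^0=1$ of $\bP(W)$ has coordinates $x=(z,y)$, where $z=(Z^1,\dots,Z^{m+1})$. Let $\fm$ and $\fmb$ be the ideals of formal power series generated by $x$ and by $\bar x$, and put $\Delta_y=\sum\epsilon'_a\,\partial^2/\partial y^a\partial\bar y^a$.

\begin{thm}\label{thm:normal}
At each point of $\Si$ there are formal holomorphic coordinates in which
\[
M=\{\rho_0+f=0\},\qquad \Si=M\cap\{y=g(z)\},
\]
where $f(x,\bar x)$ is real and
\begin{equation}\label{eq:normal}
f\in\fm^2\fmb^2,\qquad \Delta_yf=0,\qquad g\in\fm^2\otimes N .
\end{equation}
These coordinates are unique up to the projective action of $H$, and $H$ acts linearly on the pairs $(f,g)$. If the embedding is real analytic then the coordinates, $f$ and $g$ are convergent.
\end{thm}

In particular, every local automorphism of a real analytic pair $(M,\Si)$ which fixes the base point and the orientation of the contact forms is projective in normal coordinates. The linearity should be contrasted with the Chern--Moser normal form, on which the isotropy group acts nonlinearly.

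\subsubsection{All scalar invariants}
We combine the data in the function
\[
\varphi=f+2\re\langle g,y\rangle ,
\]
extended to be homogeneous of bidegree $(1,1)$ on $W$. By Theorem \ref{thm:normal} its derivatives $\varphi_{A_1\dots A_p\bar B_1\dots\bar B_{p'}}$ at $e_0$ transform as weighted tensors under $H$, to all orders. Any complete contraction of a product of these tensors, using the metrics of $V$ and $N$, is therefore an invariant. We call linear combinations of such contractions \emph{Weyl invariants}.

There is one further construction. Certain skew-symmetrised partial contractions are automatically divisible by the position vector $Z$. Dividing by $Z$ and applying tractor D-operators gives the \emph{exceptional invariants} of Definition \ref{def:exc}. Both constructions always produce invariants, so no selection is required.

\begin{thm}\label{thm:main}
For all $m,d\geq1$, all signatures and all $w$, the scalar invariants of weight $w$ are spanned by the Weyl invariants and the exceptional invariants of weight $w$. If $w\leq m$ then every invariant is a Weyl invariant. In weight $m+1$ there is an exceptional invariant which is not a Weyl invariant.
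\end{thm}

\subsubsection{Flat ambient spaces and tensor invariants}
For submanifolds of spheres and hyperquadrics no exceptions occur.

\begin{cor}\label{cor:flat}
Every scalar invariant of transversal CR submanifolds of a hyperquadric is a linear combination of complete contractions of the derivatives of $g$ and $\bar g$.
\end{cor}

We also show that every invariant tensor field is a projecting part of a linear combination of partial contractions (Proposition \ref{prop:tensor}). That statement is weaker than Theorem \ref{thm:main}, since it does not say which combinations to take. Theorem \ref{thm:main} itself gives a spanning set rather than a basis, and we make no claim about the case $d=0$.

\subsection{Geometric Intuition}
A defining function for $M$ gives a K\"ahler potential on the cone over the surrounding complex manifold. In Bochner's coordinates \cite{Bo} this potential has the form $\rho_0+f$ with $f\in\fm^2\fmb^2$, and the coordinates are unique up to linear maps. The whole difficulty lies in choosing the defining function.

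Fefferman's choice amounts, to first order, to making $f$ harmonic on $W$. The correction of order $k$ along $M$ then involves division by $k(n+3-k)$, and fails at $k=n+3$. A submanifold singles out the subspace $N\subset W$, so we may instead ask that $f$ be harmonic in the normal variables alone. The corresponding factors are always positive, and the construction never stops.

To prove completeness we regard an invariant as a section of a homogeneous bundle on a flag variety. This variety is a hypersurface in $\bP(V)\times\bP(V^*)$. Sections which extend off the hypersurface are Weyl invariants, and the obstruction to extending is an explicit cohomology class.

Several ingredients have precedents. Multiplying an invariant by powers of $Z$, and recovering it by differentiation, is a method of \cite{BEG} and \cite{G01}. Exceptional invariants built from Jacobians occur in projective and conformal geometry \cite{G94,BG}. Fischer decompositions are used for other CR normal forms in \cite{LS}.

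\subsection{Structure of the Article}
Section \ref{sec:nf} proves Theorem \ref{thm:normal}. In Section \ref{sec:inv} we identify invariants with polynomials in $\varphi$ and define the two families. Section \ref{sec:coh} contains the cohomological calculations, and Section \ref{sec:complete} proves completeness.

\section{The Normal Form}\label{sec:nf}

\subsection{Preliminary Coordinates}
We put $\hat x=(1,x)\in W$. Defining functions are identified with their homogeneous extensions of bidegree $(1,1)$, which are formal functions along $\C^*e_0$. Likewise $g$ is identified with its extension of degree $1$. The group $H$ acts by
\[
a\cdot f=f\circ a^{-1},\qquad a\cdot g=a|_N\circ g\circ a^{-1}|_V .
\]
This action is linear and preserves \eqref{eq:normal}. It is the action induced by the projective transformation $a$ on pairs in normal form.

At any point $M$ is formally a real hypersurface $\{\rho=0\}$ in $\C^{n+1}$, and formal CR functions are formal holomorphic functions; see \cite{BER}. We choose the sign of $\rho$ so that $-i\partial\rho$ is a positive contact form. By transversality, $m+1$ of the coordinates restrict to formal holomorphic coordinates for $\Si$, and on $\Si$ the others are holomorphic functions of these. Thus $\Si=M\cap X$ for a unique formal complex submanifold $X$ of dimension $m+1$. In the real analytic case $\rho$ and $X$ may be taken convergent.

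Let $\fk=\fm^2+\fmb^2$. Modulo $\fk$, the function $\rho$ is a Hermitian form in $\hat x$, namely its bordered Hessian at $0$. This form is nondegenerate because $M$ is. Its restriction to $\C e_0\oplus T_0X$ is nondegenerate because $\Si$ is. After a projective change of coordinates fixing $0$ we therefore have
\begin{equation}\label{eq:prep}
\rho=\rho_0+\varrho,\qquad\varrho\in\fk,\qquad T_0X=\{y=0\}.
\end{equation}
Assign \emph{degree} $2$ to $Z^{m+1}$ and its conjugate, and degree $1$ to the other variables. The terms of degree $2$ in $\varrho$ are the real part of a holomorphic quadratic, which we absorb into $Z^{m+1}$. We may thus assume that all terms of $\varrho$ have degree at least $3$.

\subsection{The Linear Problem}
We consider triples $(h,\Ups,f)$, where $h\in\fm^2\otimes W$ is holomorphic, $\Ups\in\fm\fmb$ is real, and $f$ is real and satisfies \eqref{eq:normal}.

\begin{lem}\label{lem:linear}
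The map
\[
L(h,\Ups,f)=\rho_0\Ups+f-2\re\langle h,\hat x\rangle
\]
is a bijection from the space of triples onto the real part of $\fk$.
\end{lem}

\begin{proof}
Let $\pi$ be the monomial projection onto $\fm^2\fmb^2$. The map $h\mapsto2\re\langle h,\hat x\rangle$ is a bijection onto the real part of $\fk\cap\ker\pi$. Since $\Delta_y$ maps $\fm^2\fmb^2$ into $\fm\fmb$, it suffices to show that
\[
\Ups\longmapsto\Delta_y\pi(\rho_0\Ups)=\Delta_y(q\Ups)+\Delta_y\pi(Q\Ups)
\]
is a bijection of $\fm\fmb$. This map preserves the degree, so we may work in a finite dimensional space.

Every polynomial in $(y,\bar y)$ is a sum of terms $q^jP$, with $P$ harmonic of some bidegree $(r,s)$, and
\[
\Delta_y(q^{j+1}P)=(j+1)(d+r+s+j)\,q^jP .
\]
As $d\geq1$, the map $\Ups\mapsto\Delta_y(q\Ups)$ is invertible on each space of polynomials of fixed bidegree in $y$. The map $\Ups\mapsto\Delta_y\pi(Q\Ups)$ lowers the degree in $y$. The sum is therefore triangular and invertible.
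\end{proof}

\subsection{Existence and Uniqueness}

\begin{prop}\label{prop:solve}
Let $\rho=\rho_0+\varrho$, where $\varrho\in\fk$ has only terms of degree at least $3$. There is exactly one triple such that
\begin{equation}\label{eq:nonlinear}
\rho(\hat x+h(x))=e^{\Ups}(\rho_0+f).
\end{equation}
Its coefficients are universal polynomials in those of $\varrho$.
\end{prop}

\begin{proof}
Grade the triples by the degree of their images under $L$. The equation reads
\[
L(h,\Ups,f)=\varrho(\hat x+h)+\langle h,h\rangle-(e^\Ups-1-\Ups)\rho_0-(e^\Ups-1)f ,
\]
and the right hand side lies in $\fk$. It has no terms of degree $2$, so the component of the triple in degree $2$ vanishes. For $k\geq3$, the terms of degree $k$ on the right involve only components of degree less than $k$. Lemma \ref{lem:linear} now determines the components recursively.
\end{proof}

The change of coordinates $x\mapsto[\hat x+h(x)]$ is tangent to the identity. Hence in the new coordinates $X$ is a graph $y=g(z)$ with $g\in\fm^2\otimes N$. This proves existence in Theorem \ref{thm:normal}.

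For uniqueness, let $\rho_j=\rho_0+f_j$ and $X_j=\{y=g_j\}$ be in normal form for $j=1,2$. Suppose that a formal biholomorphism $\Psi$ fixes $0$, maps $X_1$ to $X_2$, and satisfies $\rho_2\circ\Psi=u\rho_1$ with $u(0)>0$. Separating the pluriharmonic terms of $\log u$, we write $u=|\lambda|^{-2}e^\Ups$ with $\lambda$ a holomorphic unit and $\Ups\in\fm\fmb$. Then $\tilde\Psi=\lambda\cdot(1,\Psi)$ satisfies
\[
\rho_2(\tilde\Psi)=e^\Ups\rho_1 .
\]
Write $\tilde\Psi(x)=a(\hat x+h(x))$ with $a\in\GL(W)$ and $h\in\fm^2\otimes W$. Reducing the last display modulo $\fk$ shows that $a$ is unitary. It preserves $\C e_0$ and $V=\C e_0\oplus T_0X_j$, so $a\in H$.

Now $\rho_2\circ a=\rho_0+a^{-1}\cdot f_2$ is in normal form. For this defining function both $(h,\Ups,f_1)$ and $(0,0,a^{-1}\cdot f_2)$ solve \eqref{eq:nonlinear}. Hence $h=0$ and $\Ups=0$. So $\Psi$ is the projective transformation $a$, and $(f_2,g_2)=a\cdot(f_1,g_1)$.

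\subsection{Convergence}
This subsection is not used in the rest of the article. Suppose that $\varrho$ converges. We treat the conjugate variables as independent, and replace $\bar y$ by linear coordinates $\eta$ in which $q=y\cdot\eta$. We also treat $h$ and $\bar h$ as independent unknowns and drop the reality conditions. Lemma \ref{lem:linear} and Proposition \ref{prop:solve} remain true, with the same proofs.

For $d\geq2$ let
\[
\Omega=\{(y,\eta):|y|=|\eta|=1,\ |y\cdot\eta|=\tfrac12\},
\]
and for $d=1$ let $\Omega=\{|y|=|\eta|=1\}$. The group $\U(d)\times\U(1)$ acts transitively on $\Omega$, with $\U(d)$ acting dually on $y$ and $\eta$, and $\U(1)$ acting on $\eta$. Let $\|\cdot\|_2$ be the $L^2$ norm for the invariant probability measure. Polynomials $P(y,\eta)$ of bidegree $(r,s)$ have the following properties.
\begin{enumerate}
\item We have $\sup_\Omega|P|\leq(1+r+s)^d\|P\|_2$. Indeed, these polynomials form an invariant space of dimension at most $(1+r+s)^{2d}$ on a homogeneous space. By the maximum principle the bound also holds for $|y|\leq1$, $|\eta|\leq\frac12$.
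\item If $P=qP_1+P_2$ with $P_2$ harmonic, then $\|P_1\|_2\leq2\|P\|_2$. Indeed, the two terms lie in representations of $\U(d)$ with no common constituent, so they are orthogonal, and $|q|\geq\frac12$ on $\Omega$.
\item If $P=\sum P^a(y)\eta_a$ then $\|P^a\|_2\leq C_d\|P\|_2$. To see this, integrate first over $\eta$ with $y$ fixed. The components of $\eta$ along $\bar y$ and perpendicular to $\bar y$ both have fixed nonzero length (only the first is present if $d=1$). The same holds with $y$ and $\eta$ interchanged.
\end{enumerate}
For $\Phi=\sum(z,\bar z)^\alpha\Phi_{\alpha rs}(y,\eta)$ put
\[
\|\Phi\|=\sum\varepsilon^{|\alpha|}(1+r+s)^d\|\Phi_{\alpha rs}\|_2 .
\]
Applying (1) to the factor of smaller degree gives $\|\Phi\Phi'\|\leq2^d\|\Phi\|\|\Phi'\|$. So the series of finite norm form a Banach algebra, and by (1) they converge near $0$.

By (2), the operator $R:P\mapsto P_1$ has norm at most $2$. The equation $L(h,\Ups,f)=\Phi$ gives
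\[
\Ups+R\pi(Q\Ups)=R\pi\Phi .
\]
Since $\|Q\|=O(\varepsilon)$, this is solved by a Neumann series once $\varepsilon$ is fixed and small. Then $f=\pi(\Phi-\rho_0\Ups)$, and $h$ and $\bar h$ are bounded in terms of $\Phi$ by (3). Thus $L$ is an isomorphism of Banach spaces.

Finally replace $\varrho$ by $\varrho_t=t^{-2}\varrho(tZ^\mu,t^2Z^{m+1},ty)$, with the conjugate variables scaled in the same way. For $t>0$ this is a dilation of the coordinates. As $t\to0$, the series $\varrho_t$ converges on arbitrarily large polydiscs and tends to zero there. Equation \eqref{eq:nonlinear} is thus an analytic equation in $t$ and the unknowns, solved by the zero triple at $t=0$, where its linearisation is $-L$. The implicit function theorem gives a convergent solution for small $t>0$. By uniqueness it is the formal solution. The series $g$ converges because $X$ does, and all other normalisations differ from this one by elements of $H$. This completes the proof of Theorem \ref{thm:normal}.

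\section{Constructing Invariants}\label{sec:inv}

\subsection{Invariants as Polynomials}
Let $\fF$ be the space of series $\varphi=f+2\re\langle g,y\rangle$ with $(f,g)$ as in \eqref{eq:normal}. The series $\varphi$ determines $(f,g)$, and $H$ acts by $a\cdot\varphi=\varphi\circ a^{-1}$. A polynomial on $\fF$ means a complex polynomial in finitely many Taylor coefficients.

\begin{prop}\label{prop:poly}
Evaluation at the origin of a normal form identifies the scalar invariants of weight $w$ with the polynomials $I$ on $\fF$ such that
\begin{equation}\label{eq:semi}
I(a\cdot\varphi)=|\chi(a)|^{2w}I(\varphi)\qquad\text{for all }a\in H .
\end{equation}
\end{prop}

\begin{proof}
Given a normal form, rescale $-i\partial(\rho_0+f)$ to an admissible contact form $\theta$, without changing it along $\Si$ \cite[Lemma 4.1]{CG}. This step and the calculation of $I_\theta(0)$ use only differentiation, algebraic operations, and inversion of series whose constant terms do not depend on $\varphi$. So $I_\theta(0)$ is a polynomial in $\varphi$. Under the projective transformation $a$, the contact form of $a\cdot\varphi$ pulls back at the origin to $|\chi(a)|^{-2}$ times that of $\varphi$. This gives \eqref{eq:semi}. By Theorem \ref{thm:normal} the polynomial determines the invariant.

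Conversely, suppose that $I$ satisfies \eqref{eq:semi}. Given an admissible $\theta$ and a point $p\in\Si$, choose normal coordinates at $p$ in which $\theta_p=-i\partial\rho_0(0)$, and put $I_\theta(p)=I(\varphi)$. By Theorem \ref{thm:normal} this is well defined and has the correct transformation law.

That $I_\theta$ is a linear combination of contractions follows from the usual normal coordinate argument (cf.\ \cite{ABP}). Choose a unitary frame at $p$ adapted to $\Si$, and use exponential coordinates and radially parallel frames for the Tanaka--Webster connection. By the structure equations, the Taylor coefficients of the frame are universal polynomials in the covariant derivatives at $p$ of the curvature and torsion. These are expressed through the pseudohermitian curvature and torsion in \cite[\S2]{CG}. By the Gauss formula, the Taylor coefficients of the embedding are polynomials in these quantities and the derivatives of the second fundamental form.

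Formal holomorphic coordinates are then obtained by solving successive linear systems with constant coefficients. The Levi form at $p$ is already standard, so \eqref{eq:prep} can be achieved polynomially. The remaining normalisation is polynomial by Proposition \ref{prop:solve}. Hence $I_\theta(p)$ is a polynomial in the components of the stated tensors, and it is independent of the frame. The frames are permuted by a product of two pseudo-unitary groups, and Weyl's first fundamental theorem \cite{W} completes the proof.
\end{proof}

\subsection{Weyl Invariants}
We write $\varphi^{(p,p')}=(\varphi_{A_1\dots A_p\bar B_1\dots\bar B_{p'}})$ for the derivatives of $\varphi$ on $W$, restricted to $y=0$. This is a formal function of $Z\in V$, homogeneous of bidegree $(1-p,1-p')$. Each index is either \emph{tangential}, written $I,J,K,L$ and referring to $V$, or \emph{normal}, written $a,b$ and referring to $N$.

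We raise antiholomorphic indices with the metrics. Thus holomorphic indices are lower and antiholomorphic indices are upper. We write $\zeta_I$ for $\bar Z$ with its index lowered, so that $Q=Z^I\zeta_I$.

\begin{defn}
A \emph{Weyl invariant} of weight $w$ is a linear combination of complete contractions
\[
\operatorname{contr}\bigl(\varphi^{(p_1,p_1')}\otimes\dots\otimes\varphi^{(p_\nu,p_\nu')}\bigr)(e_0),\qquad\textstyle\sum_j(p_j-1)=w .
\]
Each index is specified to be tangential or normal, and is contracted with an index of the same kind.
\end{defn}

Before evaluation at $e_0$, such a contraction is a function of bidegree $(-w,-w)$ which depends equivariantly on $\varphi$. So it satisfies \eqref{eq:semi}. For example, the only nonzero contractions of weight $1$ are $\varphi_{IJ}{}^{IJ}$ and $\varphi_{IJ}{}^{a}\varphi_a{}^{IJ}$. The second is a multiple of the squared norm of the CR second fundamental form.

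\subsection{Exceptional Invariants}
Let $\Delta=\partial^2/\partial Z^I\partial\zeta_I$. On functions of bidegree $(s,s')$ on $V$, the flat tractor D-operators (cf.\ \cite{GG}) are
\[
D_I=(m+s+s')\frac{\partial}{\partial Z^I}-\zeta_I\Delta,\qquad
\bar D^I=(m+s+s')\frac{\partial}{\partial\zeta_I}-Z^I\Delta .
\]
For $u$ of bidegree $(s,s')$, Euler's identity gives
\begin{align}
\Delta(Q^ju)&=Q^j\Delta u+j(m+1+s+s'+j)Q^{j-1}u,\label{eq:sl2}\\
D_I(Z^Iu)&=(m+1+s)(m+2+s+s')u,\label{eq:DZ}\\
\bar D^I(\zeta_Iu)&=(m+1+s')(m+2+s+s')u.\label{eq:Dzeta}
\end{align}
By \eqref{eq:sl2} with $j=1$, both operators preserve multiples of $Q$. They therefore act on homogeneous functions on the cone $Q=0$. They act on tensors componentwise.

Call a lower tangential index of $\varphi^{(p,p')}$ \emph{primitive} if $p=2$, and an upper tangential index primitive if $p'=2$. By Euler's identity, contracting a primitive index with $Z$, respectively $\zeta$, gives zero.

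Take a tensor product of tensors $\varphi^{(p,p')}$, $\zeta_I$ and $\delta_I^J$. Skew-symmetrise it over $m$ primitive lower indices, and then do one of the following:
\begin{enumerate}
\item[(i)] skew-symmetrise over $m+1$ primitive upper indices;
\item[(ii)] skew-symmetrise over $m+2$ upper tangential indices, and contract one of them with $\zeta$.
\end{enumerate}
Suppressing the other indices, we obtain a tensor $C_{I_1\dots I_m}{}^{J_0\dots J_m}$ with values in $\Lambda^m(Z^\perp)\otimes\Lambda^{m+1}(\ker\zeta)$, where $Z^\perp\subset V^*$ is the annihilator of $Z$. On the cone $Q=0$ the space $\ker\zeta$ contains $Z$. As it has dimension $m+1$, every element of $\Lambda^{m+1}(\ker\zeta)$ is divisible by $Z$. Consequently
\begin{equation}\label{eq:divide}
C_{I_1\dots I_m}{}^{JI_1\dots I_m}=Z^JT\qquad\text{on }Q=0
\end{equation}
for a unique tensor $T$, which carries the suppressed indices.

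\begin{defn}\label{def:exc}
Suppose that $T$ in \eqref{eq:divide} has bidegree $(-m-1,-m-1)$. Contract its indices in pairs, leaving $k\geq0$ upper and $k$ lower tangential indices. Then
\[
D_{I_1}\cdots D_{I_k}\bar D^{J_1}\cdots\bar D^{J_k}\,T^{I_1\dots I_k}_{J_1\dots J_k}\,(e_0)
\]
and its complex conjugate are called \emph{exceptional invariants} of weight $m+1+k$.
\end{defn}

Each step commutes with $\U(V)\times\U(N)$, and division by $Z^0$ is a polynomial operation on Taylor coefficients at $e_0$. So these expressions are polynomials satisfying \eqref{eq:semi}, and hence are invariants.

\section{Invariants and Cohomology}\label{sec:coh}

\subsection{Invariants as Sections}
From now on $Z\in V$ and $\zeta\in V^*$ are independent variables. Put $G=\GL(V)\times\GL(N)$, $\bP=\bP(V)$ and $\bP^*=\bP(V^*)$, and let
\[
Y=\{Q=0\}\subset\bP\times\bP^* .
\]
This flag variety is homogeneous under $G$. The stabiliser of the base point $o=([e_0],[\langle\cdot,e_0\rangle])$ is connected, and $H$ is a real form of it. All sheaves below are algebraic, and all spaces of sections and cohomology groups are rational $G$-modules. Taking $G$-invariants is therefore exact.

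For $a\in\mathbb{Z}$, let $\cH_a$ be the sheaf on $\bP$ of differential operators $\cO(a)\to\cO$ which annihilate the polynomials of degree $a$. There is no condition if $a<0$. These polynomials realise each $a$-jet exactly once. So the fibre of $\cH_a$ at a point consists of the finite order functionals on formal sections vanishing there to order at least $a+1$. Let $\bar\cH_a$ be the corresponding sheaf on $\bP^*$.

Expand $\varphi=\sum\varphi_{rs}$, where $\varphi_{rs}$ takes values in the space $E_{rs}$ of harmonic polynomials of bidegree $(r,s)$ in $y$. Then $\varphi_{rs}$ has bidegree $(1-r,1-s)$ in $(Z,\zeta)$. By \eqref{eq:normal}, the space of linear polynomials on $\fF$ is the fibre at $o$ of the sheaf
\begin{equation}\label{eq:J}
\begin{split}
\cJ={}&\bigoplus_{r,s\geq0}E_{rs}^*\otimes(\cH_{1-r}\boxtimes\bar\cH_{1-s})\\
&\oplus\ E_{01}^*\otimes(\cH_1\boxtimes\cO)\ \oplus\ E_{10}^*\otimes(\cO\boxtimes\bar\cH_1)
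\end{split}
\end{equation}
on $\bP\times\bP^*$. The last two summands correspond to $g$ and $\bar g$. We regard them as operators on $\varphi_{01}$ and $\varphi_{10}$ which have order zero in $\zeta$ and in $Z$ respectively. Then $\cJ$ is a sheaf of differential operators on the functions $\varphi_{rs}$, and it is closed under composition with derivatives in $Z$ and $\zeta$.

Since $H$ acts linearly, the homogeneous parts of an invariant are invariants. By polarisation and translation by $G$, an invariant of degree $\nu$ and weight $w$ is the same thing as a symmetric $G$-invariant element of
\[
H^0\bigl(Y,\cJ^{\otimes\nu}(-w,-w)\bigr).
\]
Such a section is an equivariant multilinear differential operator, with values in functions of bidegree $(-w,-w)$ on the cone. We recover the polynomial by setting all arguments equal to $\varphi$ and evaluating at $e_0$.

By \eqref{eq:J}, the sheaf $\cJ^{\otimes\nu}$ is a direct sum of sheaves $E\otimes(\cA\boxtimes\cB)$. Here $E$ is a tensor product of spaces $E_{rs}^*$, and
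\[
\cA=\cH_{a_1}\otimes\dots\otimes\cH_{a_e},\qquad
\cB=\bar\cH_{b_1}\otimes\dots\otimes\bar\cH_{b_{e'}},\qquad a_i,b_j\leq1 .
\]
A factor $f$ contributes to both $\cA$ and $\cB$, a factor $g$ only to $\cA$, and a factor $\bar g$ only to $\cB$. We work with one summand at a time, and usually omit $E$.

\subsection{Operators on Projective Space}
Put $\bA_t=H^0(\bP,\cA(t))$ and $\bA^1_t=H^1(\bP,\cA(t))$. We call an operator \emph{ordinary} if it is a polynomial in the coordinates and in the derivatives of its arguments, where an argument of $\cH_a$ is differentiated more than $a$ times. Let $\bA^\ord_t\subset\bA_t$ be the space of ordinary operators. Put
\[
F=F_{a_1}\otimes\dots\otimes F_{a_e},\qquad F_1=V,\quad F_0=\C,\quad F_a=0\ \text{ for }a<0 .
\]
Define $\bB_t$, $\bB^1_t$, $\bB^\ord_t$ and $F'$ in the same way for $\cB$.

\begin{lem}\label{lem:proj}
For $e\geq1$ there are $\GL(V)$-isomorphisms
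\[
\bA_t/\bA_t^\ord\cong F\otimes H^e(\bP,\cO(t)),\qquad \bA^1_t\cong F\otimes H^{e+1}(\bP,\cO(t)).
\]
\end{lem}

\begin{proof}
For $k\geq\max(a,0)$ let $\cI_a^k=\Sym^kV\otimes\cO(k-a)$. Multiplication by the tautological section of $V\otimes\cO(1)$ embeds $\cI^k_a$ in $\cI^{k+1}_a$. By the Euler sequence the quotient is $\Sym^{k+1}T\bP\otimes\cO(-a)$. Let $\cI_a$ be the direct limit.

For $k>a$, map $v\otimes\sigma\in\cI_a^k$ to the operator $c_k\sigma\partial_v$, where $\partial_v$ is the constant coefficient operator defined by $v\in\Sym^kV$. By Euler's identity these maps are compatible if the nonzero constants satisfy $c_k=(a-k)c_{k+1}$. When $a\geq0$ they annihilate $\cI_a^a$. Comparing symbols, we obtain a locally split exact sequence
\[
0\to F_a\otimes\cO\to\cI_a\to\cH_a\to0 .
\]
The tensor product of these sequences is a resolution
\[
0\to\mathcal L_e\to\dots\to\mathcal L_0\to\cA\to0,\qquad\mathcal L_e=F\otimes\cO .
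\]
For $j<e$, every summand of $\mathcal L_j$ has a factor $\cI_a$. It is therefore a direct limit of sums of line bundles $\cO(l)$ with $l\to\infty$. Cohomology commutes with direct limits, so $\mathcal L_j(t)$ has no higher cohomology. The image of $H^0(\mathcal L_0(t))$ in $\bA_t$ is $\bA^\ord_t$. Both assertions follow by dimension shifting.
\end{proof}

The only higher cohomology of line bundles on $\bP$ is
\[
H^{m+1}(\bP,\cO(t))=\Sym^{-t-m-2}V\otimes\det V,\qquad t\leq-m-2 .
\]
We conclude the following, which also holds trivially when $e=0$:
\begin{equation}\label{eq:vanish}
\begin{aligned}
\bA_t&=\bA_t^\ord&&\text{unless }e=m+1\text{ and }t\leq-m-2,\\
\bA^1_t&=0&&\text{unless }e=m\text{ and }t\leq-m-2 .
\end{aligned}
\end{equation}

Call an irreducible representation of $\GL(V)$ \emph{positive} if all $m+2$ entries of its highest weight are positive. Every constituent of $F\otimes H^{m+1}(\bP,\cO(t))$ is positive. On the other hand, $\bA^\ord_t$ is a sum of quotients of the modules
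\[
\Sym^{k_1}V\otimes\dots\otimes\Sym^{k_e}V\otimes\Sym^lV^* .
\]
Pieri's rule therefore gives the following.

\begin{lem}\label{lem:pieri}
If $e\leq m+1$ then $\bA_t^\ord$ has no positive constituent. If $e\leq m$ then neither has $\bA_t^\ord\otimes V$. \qed
\end{lem}

All of these statements hold for $\cB$, with $V$ and $V^*$ interchanged.

\subsection{Restriction to the Flag Variety}
Let $\Gamma_{t,t'}=H^0(Y,(\cA\boxtimes\cB)(t,t'))$. The sheaf $\cA\boxtimes\cB$ is a union of vector bundles, so multiplication by $Q$ is injective on it. The restriction sequence and the K\"unneth formula give an exact sequence
\begin{equation}\label{eq:delta}
\bA_t\otimes\bB_{t'}\longrightarrow\Gamma_{t,t'}\overset{\delta}{\longrightarrow}
(\bA^1_{t-1}\otimes\bB_{t'-1})\oplus(\bA_{t-1}\otimes\bB^1_{t'-1}).
\end{equation}

\begin{lem}\label{lem:delta}
Let $I\in E\otimes\Gamma_{-w,-w}$ be $G$-invariant. Then $\delta I=0$, unless $w\geq m+1$ and either $e=m<e'$ or $e'=m<e$.
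\end{lem}

\begin{proof}
Suppose that the first component of $\delta I$ is nonzero. By \eqref{eq:vanish} we have $e=m$ and $w\geq m+1$. All constituents of $\bA^1_{-w-1}$ are positive, so $\bB_{-w-1}$ contains the dual of a positive representation. If $e'\leq m$ then $\bB_{-w-1}=\bB^\ord_{-w-1}$, and this contradicts Lemma \ref{lem:pieri}. The second component is treated in the same way.
\end{proof}

\subsection{Jacobians}
We now write down the sections which are not ordinary. Fix a volume form $\vol$ on $V$. Suppose that all $a_i$ lie in $\{0,1\}$, and let $f_i$ be the argument of $\cH_{a_i}$. Put $u_i=f_i$ if $a_i=0$, and $u_i=\partial_{v_i}f_i$ with $v_i\in V$ if $a_i=1$. Each $u_i$ is homogeneous of degree $0$, so $du_i$ takes values in $Z^\perp$.

The line $\Lambda^{m+1}Z^\perp$ is spanned by $Z\lrcorner\vol$. We may therefore define operators $\mathsf K$ and $\mathsf J$ by
\begin{align*}
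du_1\wedge\dots\wedge du_{m+1}&=\mathsf K\cdot Z\lrcorner\vol&&\text{if }e=m+1,\\
du_1\wedge\dots\wedge du_m\wedge\zeta&=\mathsf J\cdot Z\lrcorner\vol&&\text{if }e=m,\text{ on }Q=0 .
\end{align*}
They depend linearly on the vectors $v_i$ and on $\vol^{-1}$, and so give equivariant maps
\begin{align*}
\mathsf K&:F\otimes\det V\to\bA_{-m-2},\\
\mathsf J&:F\otimes\det V\to H^0\bigl(Y,(\cA\boxtimes\cO)(-m-1,1)\bigr).
\end{align*}
If some $a_i$ is negative then $F=0$, and we take these maps to be zero. We write $\bar{\mathsf K}$ for the analogue of $\mathsf K$ for $\cB$.

\begin{lem}\label{lem:jac}
\begin{enumerate}
\item[(a)] If $e=m+1$ then $\bA_{-m-2}=\bA^\ord_{-m-2}\oplus\operatorname{im}\mathsf K$.
\item[(b)] If $e=m<e'$ then
\[
\Gamma_{-m-1,t'}=(\bA_{-m-1}\otimes\bB_{t'})|_Y\ \oplus\ (\operatorname{im}\mathsf J)\cdot\bB_{t'-1},
\]
and multiplication identifies the second summand with $F\otimes\det V\otimes\bB_{t'-1}$.
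\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\mathsf K$ and $\mathsf J$ are injective. Regard $\tau\in F$ as a polynomial in covectors $\xi_1,\dots,\xi_e$, of degree $a_i$ in $\xi_i$. Given independent covectors $\xi_i$, choose a common zero $Z\neq0$. If $e=m$, choose also $\zeta\in Z^\perp$ independent of the $\xi_i$.

Take as arguments $f_i=\xi_i^{a_i+1}/\kappa$, where $\kappa$ is a linear form with $\kappa(Z)\neq0$. The value at the chosen point of $\mathsf K(\tau)$, or of $\mathsf J(\tau)$, is then a nonzero multiple of $\tau(\xi_1,\dots,\xi_e)$. This proves injectivity.

All constituents of $\operatorname{im}\mathsf K$ are positive, so it meets $\bA^\ord_{-m-2}$ trivially by Lemma \ref{lem:pieri}. By Lemma \ref{lem:proj} its dimension equals the codimension of $\bA^\ord_{-m-2}$. This proves (a).

For (b), first consider \eqref{eq:delta} with $\cB=\cO$ and $(t,t')=(-m-1,1)$. The kernel of $\delta$ is a quotient of $\bA^\ord_{-m-1}\otimes V$, which has no positive constituent. Thus $\delta\circ\mathsf J$ is injective. Its target is $\bA^1_{-m-2}\cong F\otimes\det V$, so it is an isomorphism.

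Now return to the given $\cB$, for which $\bB^1=0$ as $e'>m$. By naturality of the connecting map, $\delta(\mathsf J(\tau)\cdot b)=\delta\mathsf J(\tau)\otimes b$ for $b\in\bB_{t'-1}$. Hence multiplication by $\mathsf J$ splits $\delta$, and (b) follows.
\end{proof}

\section{Completeness}\label{sec:complete}

\subsection{Invariants Which Extend}

\begin{prop}\label{prop:extend}
Let $I$ be a $G$-invariant section of $\cJ^{\otimes\nu}(-w,-w)$ over $\bP\times\bP^*$. Then the polynomial defined by $I|_Y$ is a Weyl invariant.
\end{prop}

\begin{proof}
Let $k=\max(0,w-m-1)$. By \eqref{eq:vanish} and the K\"unneth formula, $Q^kI$ is ordinary. Derivatives of ordinary operators are ordinary, so $\Delta^k(Q^kI)$ is an invariant ordinary operator. By \eqref{eq:sl2},
\[
\Delta^k(Q^kI)\big|_Y=\prod_{j=1}^kj(m+1-2w+j)\cdot I|_Y .
\]
No factor vanishes, since $m+1-2w+j\leq-w<0$ for $1\leq j\leq k$. Thus $I|_Y$ is the restriction of an invariant ordinary operator.

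The ordinary operators form a quotient of a direct sum of tensor powers of $V$, $N$ and their duals. An invariant one therefore comes from an invariant tensor. By Weyl's theorem it is a linear combination of complete contractions of $Z$, $\zeta$ and derivatives of the arguments. Finally, Euler's identity and the equation $Z^I\zeta_I=0$ remove all occurrences of $Z$ and $\zeta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The spanning set}
Let $I$ be a component of the polarisation of an invariant of weight $w$, so that $I\in(E\otimes\Gamma_{-w,-w})^G$. If $\delta I=0$ then $I$ extends to an invariant section over $\bP\times\bP^*$, and gives a Weyl invariant by Proposition \ref{prop:extend}. By Lemma \ref{lem:delta} this covers the case $w\leq m$. In the remaining cases we may assume, after conjugating, that $e=m<e'$ and $k=w-m-1\geq0$.

Consider the equivariant tensor-valued operator
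\[
S^{I_1\dots I_k}_{J_1\dots J_k}=Z^{I_1}\cdots Z^{I_k}\zeta_{J_1}\cdots\zeta_{J_k}\,I ,
\]
of bidegree $(-m-1,-m-1)$. Write $D^k\bar D^k$ for the contracted operator in Definition \ref{def:exc}. Then
\begin{equation}\label{eq:recover}
D^k\bar D^kS=c\,I\qquad\text{with }c\neq0 .
\end{equation}
Indeed, we first apply \eqref{eq:Dzeta} with $s=-m-1$ and $-w\leq s'\leq-m-2$. We then apply \eqref{eq:DZ} with $s'=-w$ and $-w\leq s\leq-m-2$. Each factor which occurs is negative.

By Lemma \ref{lem:jac}(b) we have $S=S_0+S_1$, where both terms are equivariant, $S_0$ extends equivariantly to $\bP\times\bP^*$, and the components of $S_1$ lie in $(\operatorname{im}\mathsf J)\cdot\bB_{-m-2}$. The D-operators are defined off the cone as well as on it, and $\cJ$ is closed under differentiation. So $D^k\bar D^kS_0$ extends, and gives a Weyl invariant by Proposition \ref{prop:extend}.

It remains to treat $S_1$. By \eqref{eq:vanish} and Lemma \ref{lem:jac}(a),
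\[
\bB_{-m-2}=\bB^\ord_{-m-2}\oplus\operatorname{im}\bar{\mathsf K},
\]
where the second summand is present only if $e'=m+1$. We split $S_1$ accordingly and apply Weyl's theorem to each part.

In the part involving $\mathsf J\bar{\mathsf K}$, the factors $\det V$ and $\det V^*$ cancel. This part is therefore a linear combination of partial contractions of $\mathsf J\bar{\mathsf K}$ with Kronecker deltas. In the part involving $\bB^\ord$, one factor $\det V$ is left over. This part is therefore a linear combination of partial contractions of
\[
\mathsf J\cdot\vol_{J_0\dots J_{m+1}}\Psi^{J_0\dots J_{m+1}} .
\]
Here the upper indices of $\Psi$ belong to antiholomorphic derivatives or to Kronecker deltas, and further factors $\zeta$ and $\delta$ may be present.

We claim that these are the tensors $T$ of types (i) and (ii) in \eqref{eq:divide}. The indices skewed in $\mathsf J$ are primitive: an argument of $\cH_{a_i}$ already carries $1-a_i$ holomorphic normal indices, and it is differentiated $a_i+1$ times. Likewise the indices skewed in $\bar{\mathsf K}$ are primitive.

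In case (i) the upper skew tensor is a constant multiple of $\bar{\mathsf K}\cdot\zeta\lrcorner\vol^{-1}$. In case (ii) it is a constant multiple of $\vol(\Psi)\cdot\zeta\lrcorner\vol^{-1}$. By the definition of $\mathsf J$,
\[
\vol^{-1}(\zeta,du_1,\dots,du_m,\,\cdot\,)=\pm\mathsf J\,Z .
\]
So $T$ is a nonzero constant multiple of $\mathsf J\bar{\mathsf K}$ in case (i), and of $\mathsf J\vol(\Psi)$ in case (ii). This proves the claim.

Setting all arguments equal to $\varphi$, we see that $D^k\bar D^kS_1$ is a linear combination of exceptional invariants. By \eqref{eq:recover}, the Weyl and exceptional invariants span.

\subsubsection{An invariant which is not a Weyl invariant}
At $e_0$ introduce the tensor-valued forms
\[
\alpha_K^a=\varphi_{IK}{}^a\,dZ^I,\qquad
\beta^K_a=\varphi_a{}^{JK}\,d\zeta_J,\qquad
\gamma_K^a=\varphi_{IK}{}^{Ja}\,dZ^I\wedge d\zeta_J .
\]
The indices $I$ and $J$ are primitive. The coefficients of the $(m,m+1)$-form
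\begin{equation}\label{eq:example}
\gamma_K^a\wedge\beta_a^K\wedge(\alpha_L^b\wedge\beta_b^L)^{m-1}
\end{equation}
therefore form a tensor $C$ of type (i). The corresponding $T$ is a scalar of bidegree $(-m-1,-m-1)$. It is thus an exceptional invariant of weight $m+1$, with $k=0$.

To see that $T\neq0$, take
\[
\varphi=2\re\Bigl[\Bigl(\sum_{\mu=1}^m(Z^\mu)^2+(Z^1)^2\bar Z^{m+1}\Bigr)\bar y^1\Bigr]\in\fF .
\]
Then \eqref{eq:example} is a nonzero multiple of
\[
dZ^1\wedge d\bar Z^{m+1}\wedge d\bar Z^1\wedge\Bigl(\sum_{\mu=1}^m\epsilon_\mu\,dZ^\mu\wedge d\bar Z^\mu\Bigr)^{m-1}\neq0 .
\]
By construction, each component of the polarisation of $T$ has $e=m$ and $e'=m+1$, and lies in the second summand of Lemma \ref{lem:jac}(b). The components of a Weyl invariant extend to $\bP\times\bP^*$, and so lie in the first summand. Hence $T$ is not a Weyl invariant. This completes the proof of Theorem \ref{thm:main}. \qed

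\begin{rem}
The source of the exceptions is the inequality $e\neq e'$. In the example, $\bar g$ occurs once more often than $g$, and the spare normal index is absorbed by the ambient curvature. Nothing of this kind can happen for a single CR manifold, where each factor contributes to both $\cA$ and $\cB$.
\end{rem}

\subsection{Submanifolds of Hyperquadrics}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
If $M$ is a hyperquadric then \eqref{eq:prep} can be achieved with $\varrho=0$. By Theorem \ref{thm:normal} all its normal forms have $f=0$, while $g$ is arbitrary. As in Proposition \ref{prop:poly}, an invariant of its submanifolds is then a polynomial in $g$ and $\bar g$ satisfying \eqref{eq:semi}. We regard it as a polynomial on $\fF$ through the equivariant projection $\varphi\mapsto g$.

Its polarisation involves only the last two summands of \eqref{eq:J}. Invariance under the centre of $\GL(N)$ forces $e=e'$. By Lemma \ref{lem:delta} and Proposition \ref{prop:extend} it is a Weyl invariant. Now set $f=0$.
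\end{proof}

\subsection{Tensor Invariants}
Invariant weighted tensor fields are defined in the same way as scalar invariants, with partial contractions in place of complete ones \cite[\S7.3]{CG}. In normal coordinates the holomorphic tangent and normal spaces of $\Si$ at the origin are, $H$-equivariantly,
\[
\operatorname{Hom}\bigl(\C e_0,(e_0^\perp\cap V)/\C e_0\bigr)\qquad\text{and}\qquad\operatorname{Hom}(\C e_0,N).
\]
The map $v\mapsto e_0\wedge v$ embeds $(e_0^\perp\cap V)/\C e_0$ in $\Lambda^2V$. We apply this map, or its conjugate, to each tangential index of a tensor $\tau$, and denote the result by $\hat\tau$. It is a weighted tensor over $V$ and $N$ whose projecting part is $\tau$.

\begin{prop}\label{prop:tensor}
Let $\tau$ be an invariant weighted tensor field. For all large $k$, the tensor $Z^{\otimes k}\otimes\zeta^{\otimes k}\otimes\hat\tau$ is a linear combination of partial contractions of the tensors $\varphi^{(p,p')}$, $Z$, $\zeta$ and the Kronecker deltas of $V$ and $N$. In particular $\tau$ is a projecting part of such a combination.
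\end{prop}

\begin{proof}
As in Proposition \ref{prop:poly}, $\hat\tau$ is an equivariant polynomial on $\fF$. The components of its polarisation are equivariant tensors with entries in spaces $E\otimes\Gamma_{t,t'}$. Choose $k$ so that $t+k\geq-m$ and $t'+k\geq-m$. By \eqref{eq:vanish} and \eqref{eq:delta}, every element of $\Gamma_{t+k,t'+k}$ is the restriction of an ordinary operator. Weyl's theorem now gives the result.
\end{proof}

\end{document}
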